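\documentclass[12pt, a4paper]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Plane curves with many outer Galois points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $C$ be an irreducible, possibly singular, plane curve of degree $d\geq 4$
over an algebraically closed field $k$ of characteristic $p\geq 0$. A point
$P\in\PP^2\setminus C$ is called an \emph{outer Galois point} if projection from
$P$ makes $k(C)$ a Galois extension of $k(\PP^1)$. The number of such points is
written $\delta'(C)$. Galois points were introduced by H.~Yoshihara in 1996
(see \cite{MY}, \cite{Yo}), and a basic problem about them is to find how many a
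curve of given degree can have.

For smooth curves the answer is known. Yoshihara \cite{Yo} proved that
$\delta'(C)\leq 3$ when $p=0$. M.~Homma \cite{Ho} found that for $q$ a power of
$p>0$, the Hermitian curve of degree $q+1$ has $q^4-q^3+q^2$ outer Galois points.
S.~Fukasawa \cite{Fsmooth} then showed that every other smooth curve has at most
seven.

For singular curves less is known. Fukasawa classified the curves with
$\delta'(C)=\infty$ in \cite{Finf}, and he gave bounds in characteristic $0$ in
\cite{Fzero}. For Galois points lying \emph{on} the curve, he obtained a sharp
bound in every characteristic \cite{Fbounds}. For outer points of singular curves
in positive characteristic, we know of no bound other than what follows from the
size of the automorphism group. In particular, it was not known whether a singular
curve with finitely many outer Galois points can have more of them than the
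Hermitian curve.

We show that this cannot happen, and that there is a wide gap below the Hermitian
value.
\begin{prop}\label{main}
Let $C$ be an irreducible plane curve of degree $d\geq 4$ such that
$\delta'(C)>15d(d-3)$. Then $p>0$, and after a projective transformation one of
the following holds, with $q$ a power of $p$.
\begin{enumerate}
\item ($d=q+1$). $C$ is the Hermitian curve $x^{q+1}+y^{q+1}+z^{q+1}=0$, and
$\delta'(C)=q^4-q^3+q^2$.
\item ($d=q$). $C$ is parametrized by $t\mapsto(1:L_1(t):L_2(t))$, where $L_1,L_2$
are additive polynomials of degree $q$ and $L_1$ is separable. Here
$\delta'(C)=\infty$.
\end{enumerate}
\end{prop}

The proof separates curves with a singular branch from curves without one. In the
first case every Galois group meets the stabilizer of that branch nontrivially,
and we use H.~Stichtenoth's results on wild inertia groups \cite{St73}. In the
second case the branch lines of the projections give singular points of the dual
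curve. There is one exception to this, which is handled by a relation in the
endomorphism ring of the Jacobian. The use of the St\"ohr--Voloch count of flexes,
the singularities of the dual curve and a theorem of H.~Kaji follows Fukasawa's
work on inner Galois points \cite{Fbounds}. Singular branches also play a special
role in \cite{Fzero}.

Proposition~\ref{main} determines the maximal finite value of $\delta'$.
\begin{prop}\label{sharp}
If $C$ is an irreducible plane curve of degree $d\geq 4$ and $\delta'(C)$ is
finite, then
$$\delta'(C)\leq (d-1)^4-(d-1)^3+(d-1)^2.$$
Equality holds precisely when $C$ is projectively equivalent to a Hermitian curve.
\end{prop}

The order of magnitude $d^2$ in Proposition~\ref{main} is best possible in every
positive characteristic. We do not determine the best constant.

Section~\ref{Known} collects the results we use. The proof of
Proposition~\ref{main} occupies Sections~\ref{Low}, \ref{Cusp} and \ref{Imm}.
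Section~\ref{Constr} contains the examples and the deduction of
Proposition~\ref{sharp}.

\section{Known bounds}\label{Known}
Let $X$ be the normalization of $C$, let $g$ be its genus, and let
$\varphi:X\to\PP^2$ be the induced morphism. Write $H$ for the class of a line
section. At a point $Q\in X$, the linear forms vanish to three different orders
$0<j_1(Q)<j_2(Q)$. The line of order $j_2(Q)$ is the tangent line $T_Q$. We call
$Q$ a \emph{cusp} if $j_1(Q)>1$. For general $Q$ one has
$(j_1,j_2)=(1,\varepsilon)$, where $\varepsilon$ is the generic order of contact.
The Gauss map $\gamma$ is the morphism from $X$ onto the dual curve $C^*$ which
is given by $Q\mapsto T_Q$ away from the cusps.

\begin{prop}\label{known}
In this situation the following hold.
\begin{itemize}
\item[(a)] Either $\varepsilon=2$ or $\varepsilon$ is a power of $p$. At most
$(\varepsilon+1)(2g-2)+3d$ points of $X$ have $(j_1,j_2)\neq(1,\varepsilon)$.
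\item[(b)] If $\varepsilon=2$ and $p\neq 2$, then $\gamma$ is birational onto
$C^*$. Otherwise its inseparable degree is $\varepsilon$.
\item[(c)] If $g\geq 2$ and there are no cusps, then $\gamma$ has separable
degree $1$ and $C^*$ has geometric genus $g$.
\item[(d)] If $C$ is smooth, then either $\delta'(C)\leq 7$ or $C$ is as in
Proposition~\ref{main}(1).
\item[(e)] Let $g\geq 2$ and $Q\in X$. Let $A$ be the stabilizer of $Q$ in
$\Aut(X)$, with higher ramification groups $S=S_1\supseteq S_2\supseteq\cdots$.
If $|S|>2g$, then $S$ acts freely on $X\setminus\{Q\}$, the curves $X/S$ and
$X/S_2$ are rational, and
$$|S|\leq \frac{4|S_2|}{(|S_2|-1)^2}\,g^2.$$
\end{itemize}
\end{prop}

For (a) see St\"ohr and Voloch \cite[\S~1]{SV}, and for (b) see Hefez and Kleiman
\cite{HK}. Item (c) is due to Kaji \cite[Thm.~4.1, Cor.~4.4]{Ka}. These three
results are also recalled in \cite{Fbounds}. Item (d) is
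\cite[Thm.~3(II)]{Fsmooth}. Item (e) is Stichtenoth's theorem \cite{St73}; see
also \cite[Thm.~11.78]{HKT}. Recall that $S$ is the normal Sylow $p$-subgroup of
$A$ (trivial if $p=0$), and that $A/S$ is cyclic.

For $P\notin C$, the projection $\pi_P:X\to\PP^1$ has degree $d$. Its fibres are
the divisors $\varphi^*\ell$ for the lines $\ell$ through $P$. Hence its
ramification index at $Q$ is
$$e_P(Q)=\begin{cases} j_2(Q)&\text{if }P\in T_Q,\\
j_1(Q)&\text{otherwise.}\end{cases}$$
From now on, `Galois point' means outer Galois point. If $P$ is one, then
$G_P\subset\Aut(X)$ denotes its Galois group, of order $d$. The stabilizer of $Q$
in $G_P$ has order $e_P(Q)$. For each line $\ell$ through $P$ we have
$$\varphi^*\ell=eE,$$
where $e$ divides $d$ and $E$ is a single $G_P$-orbit of $d/e$ points. In
particular $G_P$ preserves the class $H$.

The projections from two distinct points of the plane generate $k(X)$, since in
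suitable coordinates they are the two affine coordinate functions. This gives the
well known fact that
\begin{equation}\label{trivial}
G_P\cap G_{P'}=\{1\}\quad\text{for distinct Galois points }P,P'.
\end{equation}

\begin{lem}\label{count}
In the notation of Proposition~\ref{known}(e), let $\Gamma\subset A$ be a subgroup
and let $e\geq 2$. There are at most $|\Gamma\cap S|$ Galois points $P$ with
$e_P(Q)=e$ and $G_P\cap A\subset\Gamma$.
\end{lem}
\noindent Proof: If $p$ divides $e$, then each group $G_P\cap A$ contains a
nontrivial element of $\Gamma\cap S$. If not, then each maps isomorphically onto
the unique subgroup of order $e$ in $A/S$. So each contains a lift of one fixed
generator of this subgroup, and these lifts lie in one coset of $\Gamma\cap S$.
In both cases, different points $P$ give different elements by (\ref{trivial}).
\hfill$\Box$

\section{Curves of genus $0$ and $1$}\label{Low}
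Here we prove Proposition~\ref{main} for $g\leq 1$. There are three cases.

(1). Suppose $g=1$, and fix an origin $0\in X$. A translation preserving $H$ is a
translation by a $d$-torsion point. Hence at most $d^2$ automorphisms preserving
$H$ have a given image in $\Aut(X,0)$. Since $|\Aut(X,0)|\leq 24$, it follows from
(\ref{trivial}) that $(d-1)\delta'(C)<24d^2$. For $d\geq 5$ this gives
$\delta'(C)\leq 15d(d-3)$. For $d=4$ the groups $G_P$ are $2$-groups, and
$\Aut(X,0)$ has at most $8$ elements of $2$-power order. So
$3\delta'(C)<8\cdot 16$, and $\delta'(C)\leq 42$.

(2). Suppose $g=0$ and $d$ is a power of $p$, and let $P\neq P'$ be Galois points.
A finite $p$-subgroup of $\mathrm{PGL}_2(k)$ is conjugate to a group of
translations. Choose a coordinate $t$ in which $G_P$ consists of translations, and
regard the linear forms on $\PP^2$ as a $3$-dimensional space $V$ of polynomials
in $t$ of degree $\leq d$. The forms vanishing at $P$ are then spanned by $1$ and
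a separable additive polynomial $L_1$ of degree $d$.

If $G_{P'}$ also fixes $\infty$, then $P'$ gives a second such polynomial $L_2$.
If $G_{P'}$ fixes $c\neq\infty$, then $V$ contains $(t-c)^d=t^d-c^d$, and we put
$L_2=t^d$. In both cases $1,L_1,L_2$ is a basis of $V$. For all but finitely many
$\lambda$, the additive polynomial $L_1+\lambda L_2$ is separable of degree $d$,
so the pencil $\langle 1,L_1+\lambda L_2\rangle$ defines a Galois point. Thus
either $\delta'(C)\leq 1$ or $C$ is as in Proposition~\ref{main}(2), in agreement
with \cite{Finf}.

(3). Suppose $g=0$ and $d$ has a prime factor $l\neq p$. For every Galois point
$P$ choose $\sigma_P\in G_P$ of order $l$. It has two fixed points. These
determine $\langle\sigma_P\rangle$, and hence $P$. By Proposition~\ref{known}(a),
at most $3d-6$ points have $(j_1,j_2)\neq(1,\varepsilon)$. So there are at most
$\binom{3d-6}{2}$ Galois points for which both fixed points of $\sigma_P$ are of
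this kind.

For any other Galois point $P$, the element $\sigma_P$ fixes a point $Q$ with
$(j_1,j_2)=(1,\varepsilon)$. Then $P\in T_Q$ and $l$ divides $\varepsilon$.
Therefore $l=\varepsilon=2$ and $p\neq 2$, and $\varphi^*T_Q=2E$ with $E$ reduced
of degree $d/2$.

We count the points $Q$ which arise in this way. By Proposition~\ref{known}(b)
the map $\gamma$ is birational. It is given by binary forms of some degree
$d^*\leq 2d-2$. The form $\langle\gamma(s),\varphi(t)\rangle$ on
$\PP^1\times\PP^1$ vanishes doubly along the diagonal. Dividing by the square of
the equation of the diagonal leaves a form $F(s,t)$ of bidegree $(d^*-2,d-2)$. In
particular $C^*$ is not a line. So a general tangent line passes through no cusp,
and it is tangent at only one point. It follows that the discriminant of $F$ with
respect to $t$ is a nonzero form in $s$, of degree
$$2(d-3)(d^*-2)\leq 4(d-2)(d-3).$$
For $s=Q$ as above, $F(s,t)$ has $d/2-1$ distinct double roots, so the
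discriminant vanishes at $Q$ to order at least $d/2-1$. Hence there are at most
$8(d-3)$ such points $Q$.

Given $Q$, take a coordinate $t$ with a pole at $Q$. Then $\sigma_P$ has the form
$t\mapsto c-t$, and it permutes the nonempty set $E\setminus\{Q\}$. This leaves at
most $d/2-1$ possibilities for $\sigma_P$, and so for $P$. Altogether
$$\delta'(C)\leq\binom{3d-6}{2}+4(d-2)(d-3)=\frac{(d-2)(17d-45)}{2}\leq 15d(d-3).$$

\section{Curves with a cusp}\label{Cusp}
In this section $g\geq 2$ and $X$ has a cusp. We will show that
\begin{equation}\label{cuspbound}
\delta'(C)\leq \tfrac52(d-2)^2+8(d-1)(d-2)+1.
\end{equation}
Subtracting the right hand side from $15d(d-3)$ gives $\frac92d^2-11d-27$, which
is positive for $d\geq 4$. So (\ref{cuspbound}) is sufficient.

Choose a cusp $Q$, if possible one for which the projection from $O:=\varphi(Q)$
is separable. Let $A$, $S$ and $S_i$ be as in Proposition~\ref{known}(e). For
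every Galois point $P$ we have $e_P(Q)\in\{j_1(Q),j_2(Q)\}$, so $e_P(Q)\geq 2$.

(1). Suppose that the projection from $O$ is inseparable. Two distinct projections
generate $k(X)$, so they cannot both be inseparable. By the choice of $Q$, all
cusps therefore lie over $O$. Moreover, the tangent line at every other point of
$X$ passes through $O$. So for a Galois point $P$, the only ramified fibre of
$\pi_P$ is the one cut out by the line $OP$. With $e=e_P(Q)$, the Hurwitz formula
reads
$$2g-2+2d=\frac de\Big(e-1+\sum_{i\geq 1}\big(|G_P\cap S_i|-1\big)\Big).$$
The expression in parentheses exceeds $2e$, which forces $G_P\cap S_2\neq\{1\}$.
Hence $\delta'(C)\leq|S_2|-1$. The Hurwitz formula for $X\to X/S_2$ gives
$2g-2\geq-2|S_2|+3(|S_2|-1)$. We conclude that
$\delta'(C)\leq 2g\leq(d-1)(d-2)$.

(2). Suppose that $|S|\leq 2g$. Applying Lemma~\ref{count} to $\Gamma=A$ and to
both values of $e$, we find $\delta'(C)\leq 4g\leq 2(d-1)(d-2)$.

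(3). Finally, suppose that the projection from $O$ is separable and that
$|S|>2g$. Then the conclusions of Proposition~\ref{known}(e) hold. We count the
Galois points on each line through $O$.

Let $\ell$ be such a line containing a Galois point, and write $\varphi^*\ell=eE$.
Assume $e<d$, which is automatic for $\ell\neq T_Q$. Let $\Gamma\subset A$ be the
subgroup preserving $E$. It contains $G_P\cap A$ for every Galois point
$P\in\ell$. Since $\Gamma\cap S$ acts freely on the nonempty set
$E\setminus\{Q\}$, Lemma~\ref{count} shows that $\ell$ contains at most $d/2-1$
Galois points.

Next we bound the number of these lines. Let $m$ be the multiplicity of $C$ at
$O$. Since $g>0$ we have $m\leq d-2$. The curve has at most $m-1$ branches at $O$,
so at most $m-2$ lines other than $T_Q$ are tangent to one of them. Any further
line through $O$ and a Galois point gives a fibre of the projection from $O$ in
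which every point is ramified. Such a fibre contributes at least $(d-m)/2$ to the
different. From $2g\leq(d-1)(d-2)-m(m-1)$ we see that the different has degree
$$2g-2+2(d-m)\leq(d+m)(d-m-1).$$
So the number of lines $\ell\neq T_Q$ through $O$ and a Galois point is at most
$$m-2+\frac{2(d+m)(d-m-1)}{d-m}\leq 2d+3m-4\leq 5(d-2).$$
Hence at most $\frac52(d-2)^2$ Galois points lie off $T_Q$.

It remains to show that the number $r$ of Galois points on $T_Q$ satisfies
$r\leq 8(d-1)(d-2)+1$. By the above we may assume $j_2(Q)=d$, so that
$G_P\subset A$ for all these points.

For $x\in X\setminus\{Q\}$, the stabilizer $A_x$ embeds in $A/S$. So it is cyclic
of order prime to $p$. The nontrivial elements of $A/S$ all have the same two fixed
points on the rational curve $X/S$, and one of these is the image of $Q$. Therefore
$A_x\neq\{1\}$ for at most $|S|$ points $x\neq Q$. For fixed $x$ and varying
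$P\in T_Q$, the numbers $e_P(x)$ divide $d$. They are pairwise coprime, by
(\ref{trivial}) and because $A_x$ is cyclic. Thus
\begin{equation}\label{upper}
\sum_{P\in T_Q}\ \sum_{x\neq Q}\big(e_P(x)-1\big)\leq(d-1)|S|,
\end{equation}
where the outer sum runs over the Galois points on $T_Q$.

The Hurwitz formula for $X\to X/S$ says that $2g=\sum_{i\geq 2}(|S_i|-1)$.
Combining it with the Hurwitz formula for $\pi_P$ gives
$$\sum_{x\neq Q}\big(e_P(x)-1\big)
=d-|G_P\cap S|+\sum_{i\geq 2}\big(|S_i|-|G_P\cap S_i|\big).$$
At most one of the groups $G_P$ contains the smallest nontrivial $S_i$. For each of
the others, $G_P\cap S_i$ has index at least $2$ in every nontrivial $S_i$, so the
right hand side is at least $g$. With (\ref{upper}) this yields
$$(r-1)g\leq(d-1)|S|.$$

To bound $|S|$, put $s=|S_2|$. The extension $k(X)/k(X/S_2)$ has finitely many
intermediate fields, and no proper subfield of $k(X)$ contains the projections
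from two distinct points. So $k(X)$ is generated by the rational field $k(X/S_2)$
together with the projection from a general point of $C$, which has degree $d-1$.
Riemann's inequality \cite[Cor.~3.11.4]{StBook} gives $g\leq(s-1)(d-2)$. Now
Proposition~\ref{known}(e) implies
$$|S|\leq\frac{4s}{s-1}(d-2)g\leq 8(d-2)g.$$
Hence $r\leq 8(d-1)(d-2)+1$, and (\ref{cuspbound}) follows.

\section{Immersed curves}\label{Imm}
We are left with the curves of genus $g\geq 2$ without cusps. In view of
Proposition~\ref{known}(d) we may assume that $C$ is singular.

First let $d=4$. Then $g=2$ and $C$ has one ordinary node, with branches $Q_1$ and
$Q_2$. If $K$ is the canonical class, then $Q_1+Q_2\sim H-K$. This divisor does not
move, for otherwise $H\sim 2K$ and $\varphi$ would not be birational. So a Galois
group $G_P$ preserves $\{Q_1,Q_2\}$. Having order $4$, it has a nontrivial
stabilizer at both points. Then $P$ lies on both tangent lines at the node, which
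contradicts $P\notin C$. Thus $\delta'(C)=0$.

From now on $d\geq 5$. As there are no cusps, $\gamma$ is given everywhere by
$\varphi\wedge d\varphi$. For $P\notin C$, the different of $\pi_P$ is the pullback
under $\gamma$ of the line dual to $P$. Its degree is
$$D:=2g-2+2d,\qquad\text{with}\qquad 2d<D\leq d(d-1).$$
Let $n$ be the degree of $X\to C^*$, so that $C^*$ has degree $d^*=D/n$. By
Proposition~\ref{known}(b) and (c), we have $n=1$ if $\varepsilon=2$ and $p\neq2$,
and $n=\varepsilon$ otherwise. Moreover, the points of $X$ correspond bijectively
to the branches of $C^*$.

The next lemma can be read off from the classification of Ballico and Hefez
\cite{BH}. We give a direct proof, using the relation that tangent lines impose on
the Jacobian. This device is applied to plane quartics by Top \cite[\S~3]{Top},
following Serre.

\begin{lem}\label{contact}
Under the present assumptions, $\varepsilon\leq d-2$.
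\end{lem}
\noindent Proof: If $\varepsilon=d$, then $d(Q-Q')\sim 0$ for general $Q,Q'\in X$,
which is impossible for $g>0$. Suppose $\varepsilon=d-1$. The equation
$\langle\gamma(Q),\varphi(x)\rangle=0$ defines a divisor on $X\times X$ which
contains no fibre $\{Q\}\times X$. It has degree $d$ on these fibres and contains
the diagonal with multiplicity $\varepsilon$. The residual divisor is therefore
the graph of a morphism $\psi:X\to X$.

Since $\varepsilon Q+\psi(Q)\sim H$ for all $Q$, we have $\psi_*=-\varepsilon$ on
the Jacobian of $X$. So $\psi$ is nonconstant. As $\psi^*$ is the Rosati dual of
$\psi_*$, we get $\deg\psi=\psi_*\psi^*=\varepsilon^2$. Intersecting our divisor
with $X\times\{x\}$ now gives $D=\varepsilon+\varepsilon^2=d(d-1)$. This means
$g=(d-1)(d-2)/2$, whereas $C$ is singular. \hfill$\Box$

\vspace{\baselineskip}
Let $\mathcal B$ be the set of tangent lines which contain a Galois point. It is
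finite, because $\Aut(X)$ is finite. For $\ell\in\mathcal B$ we have
$\varphi^*\ell=eE$ with $e\geq 2$, and $E=\gamma^{-1}(\ell)$. Call $\ell$
\emph{wild} if $p$ divides $e$, and \emph{tame} otherwise.

Near a point $Q\in E$, choose affine coordinates in which the branch is
$x=t$, $y=t^e+ct^{e+1}+\cdots$. For $P=(x_0,0)\in\ell\setminus C$, the different
exponent of $\pi_P$ at $Q$ is the order of $(x-x_0)y'-y$. For the point of $\ell$
at infinity it is the order of $y'$. If $\ell$ is tame, this order is always
$e-1$. If $\ell$ is wild, it equals $e$, except for the single point with
$x_0=-1/c$ (the point at infinity if $c=0$). Put
$$w(\ell)=\begin{cases}d-d/e&\text{if $\ell$ is tame,}\\
d&\text{if $\ell$ is wild.}\end{cases}$$
Taking $P\in\ell$ general, we see that $w(\ell)=n\mu(\ell)$, where $\mu(\ell)$ is
the multiplicity of $C^*$ at the point $\ell$.

We claim that
\begin{equation}\label{weights}
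w(\ell)-n\geq d/3\ \text{ for tame }\ell,\qquad
w(\ell)-n\geq d/2\ \text{ for wild }\ell.
\end{equation}
For $n=1$ this is immediate, since $e=2$ implies $d\geq 6$. Let $n=\varepsilon>1$.
If $\mu(\ell)=1$, then $E$ is a single point. In that case $e=d$ and
$\varepsilon=w(\ell)\geq d-1$, against Lemma~\ref{contact}. So $\mu(\ell)\geq 2$
and $w(\ell)-n\geq w(\ell)/2$. Furthermore, $e=2$ now forces $\varepsilon=p=2$.
Hence tame lines have $e\geq 3$ and $w(\ell)\geq 2d/3$. This proves
(\ref{weights}).

The genus formula for $C^*$ gives
$$\sum_{\ell\in\mathcal B}\mu(\ell)\big(\mu(\ell)-1\big)
\leq(d^*-1)(d^*-2)-2g\leq d^*(d^*-3).$$
Multiplying by $n^2$ we obtain $\sum w(\ell)(w(\ell)-n)\leq D(D-3)$. Let $W$ be the
sum of all $w(\ell)$, and let $v$ be the number of wild lines in $\mathcal B$. By
(\ref{weights}) we have $\frac d3(W-dv)+\frac{d^2}2v\leq D(D-3)$, that is,
\begin{equation}\label{budget}
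W\leq Z-\frac{dv}{2},\qquad\text{where }Z:=\frac{3D(D-3)}{d}.
\end{equation}

For a Galois point $P$, the different exponent of $\pi_P$ is constant on each
fibre. So each wild line $\ell$ contains at most one Galois point for which the
fibre $\varphi^*\ell$ contributes more than $w(\ell)$ to the different. All Galois
points $P$, with at most $v$ exceptions, therefore satisfy
$\sum_{\ell\ni P}w(\ell)=D$. For such $P$, a sum over ordered pairs of lines in
$\mathcal B$ gives
$$\sum_{\substack{\ell,\ell'\ni P\\ \ell\neq\ell'}}w(\ell)w(\ell')
=\sum_{\ell\ni P}w(\ell)\big(D-w(\ell)\big)\geq D(D-d).$$
Two distinct lines meet in only one point, so
$$\delta'(C)\leq\frac{W^2}{D(D-d)}+v.$$
By (\ref{budget}) we have $W^2\leq Z^2-Zdv/2$. Also
$Zd/2=\frac32D(D-3)\geq D(D-d)$. It follows that
$$\delta'(C)\leq\frac{Z^2}{D(D-d)}=\frac{9D(D-3)^2}{d^2(D-d)}.$$
This expression increases with $D$ for $D\geq 2d$. Substituting $D=d(d-1)$ yields
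$$\delta'(C)\leq\frac{9(d-1)(d^2-d-3)^2}{d^2(d-2)}.$$
For $d=5$ the right hand side is less than $139$, and for $d=6$ it is less than
$228$. The corresponding values of $15d(d-3)$ are $150$ and $270$. For $d\geq 7$ it
is at most
$$\frac{9(d-1)^3}{d-2}\leq\frac{54}{5}(d-1)^2\leq 15d(d-3).$$

All cases of Proposition~\ref{main} have now been covered.

\section{Constructions of curves with many Galois points}\label{Constr}
We recall the two known families which show that our bounds are sharp in the sense
stated in the introduction. Let $q\geq 3$ be a power of $p$, and put $d=q+1$.

For the Hermitian curve, the projection from $(0:0:1)$ is a cyclic Kummer covering.
The unitary group preserves the curve and acts transitively on the points of
$\PP^2(\FF_{q^2})$ outside it. This gives
$$(q^4+q^2+1)-(q^3+1)=(d-1)^4-(d-1)^3+(d-1)^2$$
Galois points, and by \cite{Ho} there are no others. This number equals
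$(d-1)^2(d^2-3d+3)$. For $d=4$ it is $63>60$, and for $d\geq 5$ it exceeds
$15d(d-3)$ because $(d-1)^2>15$. So Proposition~\ref{sharp} follows from
Proposition~\ref{main}.

The Ballico--Hefez curve \cite{BH} is the rational curve of degree $d$ given by
$$(s:t)\mapsto\big(s^{q+1}:s^qt+st^q:t^{q+1}\big).$$
For each of the $d$ points $(a:b)\in\PP^1(\FF_q)$, the form $(as+bt)^{q+1}$ is a
linear combination of the three coordinates. Any two of these forms span a pencil
without base points. It defines a cyclic covering of degree $d$, ramified at
exactly the zeros of the two forms. In this way one obtains $d(d-1)/2$ distinct
Galois points, and Fukasawa \cite{FBH} showed that these are all. Hence in
Proposition~\ref{main} the bound $15d(d-3)$ cannot be replaced by any function
which is $o(d^2)$.

\end{document}
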